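\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rk}{\smallskip\noindent{\bf Remark.} }

\begin{document}

\title[Five-dimensional shrinkers with $R=\frac32$]{Rigidity of five-dimensional Ricci shrinkers with scalar curvature $\frac32$ via a harmonic one-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ou, Qu and Wu proved that a complete five-dimensional gradient Ricci soliton with $\Ric+\nabla^2f=\frac12g$ and scalar curvature $\frac32$ is a finite quotient of $\mathbb R^2\times\mathbb S^3$. We give a short proof by applying Bochner's formula to one weighted harmonic one-form on the complement of the minimum set of $f$. Only the Ricci curvature enters the computation, and neither the Weyl tensor nor the Gauss--Bonnet--Chern formula is used. The same argument gives rigidity in dimension $n$ when the scalar curvature is $\frac{n-2}{2}$ and the regular level sets of $f$ have positive first Betti number.
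\end{abstract}

\maketitle

\section{Introduction}

A complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a shrinking gradient Ricci soliton, or a \emph{shrinker}, if after a constant rescaling of the metric
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\frac12g.
\end{equation}
Shrinkers generate self-similar Ricci flows and serve as models for finite-time singularities \cite{Hamilton}. The basic examples are the products $\mathbb R^{n-k}\times N^k$, where $N$ is Einstein with $\Ric=\frac12g$ and $f=\frac14|x|^2$ on the Euclidean factor. Following Petersen and Wylie \cite{PW}, these shrinkers and their finite quotients are called \emph{rigid}. Their scalar curvature is the constant $R=\frac k2$, and H.-D. Cao proposed the converse (see \cite{CZ}).

\smallskip
\noindent{\bf Conjecture.} Every shrinker of constant scalar curvature is rigid.
\smallskip

Petersen and Wylie \cite{PW} proved this when the sectional curvatures of all planes containing $\nabla f$ vanish, and also when $R=0$ or $R=\frac n2$. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FR} showed that $2R$ is an integer between $0$ and $n$ other than $1$, and that rigidity holds if $R=\frac{n-1}2$ or if $\Ric$ has constant rank. Cheng and Zhou \cite{CZ} completed the four-dimensional case; another proof is in \cite{OQW}. For $R=\frac{n-2}2$ in higher dimensions, there are results under additional curvature or asymptotic assumptions \cite{LQW,WW}.

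In dimension five, the results of \cite{FR,PW} leave the values $R=1$ and $R=\frac32$. The first is treated in \cite{LOQW2,Hor}. The second was settled by Li, Ou, Qu and Wu, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theo}[\cite{LOQW}]\label{main}
A five-dimensional shrinker with $R=\frac32$ is isometric to a finite quotient of $\mathbb R^2\times\mathbb S^3$.
\end{theo}

Here $\mathbb S^3$ is the round sphere of radius $2$. Our computation does not depend on the dimension. It proves the following statement, which to our knowledge is new.

\begin{theo}\label{general}
Let $(M^n,g,f)$, $n\ge4$, be a shrinker with $R=\frac{n-2}2$. If a regular level set of $f$ has positive first Betti number, then $M$ is isometric to a finite quotient of $\mathbb R^2\times N^{n-2}$, where $N$ is a compact Einstein manifold with $\Ric=\frac12g$.
\end{theo}

\Rk The topological hypothesis holds on the universal cover $\widetilde M$ whenever $b_2(\widetilde M)=0$. For $n=5$ this is automatic by Poincar\'e duality.

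\medskip
We now compare the methods. The proof in \cite{LOQW} estimates the weighted Laplacian of the sum of the two smallest Ricci eigenvalues. This brings in the Weyl tensor of the level sets of $f$, which is controlled by the Gauss--Bonnet--Chern formula. A blow-up argument, a classification of the limits at infinity and real analyticity are then needed to finish.

The shortest earlier proof known to us is due to Hor\'acio \cite{Hor}. He combines the Gauss--Bonnet--Chern formula on the level sets with an algebraic identity for a cubic function of their shape operator. This yields a monotone weighted average, from which he deduces radial flatness and then rigidity by \cite{PW}. The same paper gives another route: a Bochner identity for $\nabla\Ric$ shows that the minimum set of $f$ is totally geodesic, and then the theorem of Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} applies.

Our starting point is an observation already made in \cite{LOQW}: on the universal cover, the level sets are products of a circle and a closed three-manifold. There it serves to show that their Euler characteristic vanishes. We use their first cohomology instead. Normalize $f$ by $|\nabla f|^2=f$, put $h=f-\log f$, and represent the angular class on $\{f>0\}$ by a one-form $\alpha$ which is harmonic for the measure $e^{-h}dvol$. Bochner's formula gives
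\[
\Delta_h\big(f|\alpha|^2\big)=\frac{2|S|^2+\langle\nabla f,\alpha\rangle^2}{f}+2\Ric(\alpha,\alpha),
\]
where $S$ is the symmetric part of $\nabla(f\alpha)$. Each term on the right is nonnegative, and one integration by parts shows that each is zero. It follows that $\nabla f$ and $\alpha$ span a parallel plane field, which is the factor $\mathbb R^2$. The argument needs no equation for the Laplacian of $\Ric$, no curvature of level sets, and no earlier rigidity theorem for solitons.

The scheme of the proof is that of Bochner's theorem on harmonic one-forms \cite{Bochner}, in its weighted form (see Lott \cite{Lott}), with a cutoff argument in the manner of Yau \cite{Yau}. A weight obtained from $f$ by a logarithmic correction also occurs in \cite{LOQW}, where it absorbs gradient terms. What we add is the choice of $\alpha$ and $h$, and the identity above.

\smallskip
Section \ref{sec2} collects the standard facts that we need. Section \ref{sec3} constructs $\alpha$, and Section \ref{sec4} proves the identity and integrates it. The two theorems are deduced in Section \ref{sec5}.

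\section{Notation and basic facts on shrinkers with constant scalar curvature}\label{sec2}

From now on $(M^n,g,f)$ is a shrinker with $n\geq4$ and $R=\frac{n-2}2$. We identify one-forms with vector fields and use full tensor norms. For a smooth function $F$, the operator $\Delta_F=\Delta-\nabla_{\nabla F}$ is symmetric with respect to $e^{-F}dvol$. Bochner's formula states that
\begin{equation}\label{bochner}
\Delta_F|\nabla\theta|^2=2|\nabla^2\theta|^2+2(\Ric+\nabla^2F)(\nabla\theta,\nabla\theta)
\quad\text{if }\Delta_F\theta=0.
\end{equation}

On every shrinker, $R+|\nabla f|^2-f$ is constant and
\[
dR=2\Ric(\nabla f,\cdot),\qquad R+\Delta f=\frac n2,\qquad \Delta_fR=R-2|\Ric|^2;
\]
see \cite{Hamilton,PW}. In our case, after adding a constant to $f$, these identities become
\begin{equation}\label{basic}
|\nabla f|^2=f,\qquad \Delta f=1,\qquad \Ric(\nabla f,\cdot)=0,\qquad |\Ric|^2=\frac{n-2}4.
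\end{equation}
Since $\Delta f=1$, the manifold $M$ is noncompact. We write
\[
M_-=f^{-1}(0),\qquad \Omega=M\setminus M_-,\qquad \Sigma=f^{-1}(1).
\]

We quote two general results.

\begin{theo}[Cao--Zhou {\cite[Theorems 1.1 and 1.2]{CaoZhou}}]\label{growth}
On a noncompact shrinker with base point $p$, there is a constant $C$ such that, for all large $r$, we have $\operatorname{Vol}B(p,r)\le Cr^n$ and
\[
\tfrac14(r-C)^2\le f(x)\le\tfrac14(r+C)^2\quad\text{whenever }d(x,p)=r.
\]
\end{theo}

\begin{theo}[Cheng--Zhou {\cite[Theorem 2.2]{CZ}}]\label{focal}
On a noncompact shrinker with constant scalar curvature $R$ and $|\nabla f|^2=f$, the set $M_-$ is a compact connected submanifold of dimension $2R$, and $f=\frac14\operatorname{dist}(\cdot,M_-)^2$.
\end{theo}

By Theorem \ref{growth}, $f$ is proper and $\int_M(1+f^2)e^{-f}dvol<\infty$. The lift of $f$ to the universal cover is proper for the same reason, so this cover is finite.

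The flow $\phi_t$ of $\nabla f$ satisfies $f\circ\phi_t=e^tf$. Hence it is complete, and $(x,t)\mapsto\phi_t(x)$ is a diffeomorphism from $\Sigma\times\mathbb R$ onto $\Omega$. By Theorem \ref{focal}, $M_-$ has codimension two and $\{f\le\varepsilon\}$ is a tubular neighborhood of $M_-$ for small $\varepsilon>0$. Therefore:
\begin{itemize}
\item $M$ deformation retracts onto $M_-$;
\item every regular level set is diffeomorphic to the unit normal circle bundle of $M_-$;
\item $\Sigma$ and $\Omega$ are connected, and $\Omega$ is dense in $M$.
\end{itemize}

The following observation is known; see \cite{FR,LOQW}.

\begin{lem}\label{ricci}
On $\Omega$ we have $0\le\Ric\le g$. If the kernel of $\Ric$ at a point contains a nonzero vector orthogonal to $\nabla f$, then the eigenvalues of $\Ric$ there are $0,0,\frac12,\dots,\frac12$.
\end{lem}

\begin{proof}
Let $\lambda_2,\dots,\lambda_n$ be the eigenvalues of $\Ric$ on $(\nabla f)^\perp$. By \eqref{basic},
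\[
\sum_{i=2}^n\Big(\lambda_i-\frac12\Big)^2=|\Ric|^2-R+\frac{n-1}4=\frac14.
\]
Thus each $\lambda_i$ lies in $[0,1]$, and if one of them is $0$ then the others equal $\frac12$.
\end{proof}

\section{A weighted harmonic one-form on $\Omega$}\label{sec3}

On $\Omega$ we use the weight
\[
h=f-\log f,\qquad d\mu=e^{-h}dvol=fe^{-f}dvol.
\]

\begin{prop}\label{form}
If $b_1(\Sigma)>0$, there is a smooth one-form $\alpha\not\equiv0$ on $\Omega$ such that
\begin{equation}\label{harmonic}
d\alpha=0,\qquad \dv(e^{-h}\alpha)=0,\qquad \int_\Omega|\alpha|^2d\mu<\infty.
\end{equation}
\end{prop}

\begin{proof}
Take a closed, non-exact one-form on $\Sigma$, and let $\alpha_0$ be its pullback to $\Omega\cong\Sigma\times\mathbb R$. Then $\alpha_0$ is closed, not exact, and invariant under $\phi_t$. The invariance means that $\nabla_{\nabla f}\alpha_0=-\nabla^2f(\alpha_0,\cdot)$, so \eqref{soliton} and \eqref{basic} give
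\[
\nabla_{\nabla f}\big(f|\alpha_0|^2\big)=f|\alpha_0|^2-2f\,\nabla^2f(\alpha_0,\alpha_0)=2f\Ric(\alpha_0,\alpha_0).
\]
By Lemma \ref{ricci}, the right side lies between $0$ and $2f|\alpha_0|^2$. Integrating along the flow from the compact set $\Sigma$, on which $f=1$, we get $f|\alpha_0|^2\le C\max\{1,f^2\}$. Hence $\alpha_0\in L^2(d\mu)$.

The rest is the usual Hodge projection. Choose $\varphi_j\in C_c^\infty(\Omega)$ such that $d\varphi_j$ converges to the orthogonal projection of $\alpha_0$ onto the closure of $dC_c^\infty(\Omega)$ in $L^2(d\mu)$. Let $c_j$ be the mean of $\varphi_j$ on a fixed small ball. By the Poincar\'e inequality on the compact connected domains $\{1/k\le f\le k\}$, the functions $\varphi_j-c_j$ converge in $W^{1,2}_{\rm loc}(\Omega)$ to some $\varphi$.

The form $\alpha=\alpha_0-d\varphi$ lies in $L^2(d\mu)$ and is orthogonal to $dC^\infty_c(\Omega)$. Thus $\dv(e^{-h}d\varphi)=\dv(e^{-h}\alpha_0)$ weakly, and $\varphi$ is smooth by elliptic regularity. So $\alpha$ satisfies \eqref{harmonic}, and $\alpha\not\equiv0$ because $\alpha_0$ is not exact.
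\end{proof}

\section{A key formula for $\Delta_h(f|\alpha|^2)$}\label{sec4}

Let $\alpha$ be a smooth one-form satisfying \eqref{harmonic}. Since $\alpha$ is closed, $\nabla\alpha$ is symmetric. Set
\[
u=f|\alpha|^2,\qquad a=\langle\nabla f,\alpha\rangle,\qquad S=f\,\nabla\alpha+\frac12(df\otimes\alpha+\alpha\otimes df).
\]
The tensor $S$ is the symmetric part of $\nabla(f\alpha)$. On $\mathbb R^2\times\mathbb S^3$, the model for $\alpha$ is the angle form of $\mathbb R^2$; then $u$ is constant and $f\alpha$ is a rotational Killing field.

\begin{lem}\label{key}
On $\Omega$,
\begin{align}
\Delta_hu&=\frac{2|S|^2+a^2}{f}+2\Ric(\alpha,\alpha),\label{lapu}\\
du&=2S(\alpha,\cdot)-a\,\alpha.\label{du}
\end{align}
\end{lem}

\begin{proof}
From $h=f-\log f$, \eqref{soliton} and \eqref{basic}, we obtain $\Delta_hf=2-f$ and
\[
\Ric+\nabla^2h=\frac12g-\frac1f\Big(\frac12g-\Ric\Big)+\frac{df\otimes df}{f^2}.
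\]
Locally $\alpha=d\theta$ with $\Delta_h\theta=0$, so \eqref{bochner} yields
\[
f\Delta_h|\alpha|^2=2f|\nabla\alpha|^2+(f-1)|\alpha|^2+2\Ric(\alpha,\alpha)+\frac{2a^2}f.
\]
Therefore
\begin{align*}
\Delta_hu&=f\Delta_h|\alpha|^2+4\nabla\alpha(\nabla f,\alpha)+(2-f)|\alpha|^2\\
&=2f|\nabla\alpha|^2+4\nabla\alpha(\nabla f,\alpha)+|\alpha|^2+\frac{2a^2}f+2\Ric(\alpha,\alpha).
\end{align*}
Expanding $|S|^2$ and using $|\nabla f|^2=f$, we also have
\[
\frac{2|S|^2}f=2f|\nabla\alpha|^2+4\nabla\alpha(\nabla f,\alpha)+|\alpha|^2+\frac{a^2}f.
\]
These two equations give \eqref{lapu}. Both sides of \eqref{du} equal $|\alpha|^2df+2f\,\nabla\alpha(\alpha,\cdot)$.
\end{proof}

\begin{prop}\label{vanish}
On $\Omega$ we have $S=0$, $a=0$ and $\Ric(\alpha,\cdot)=0$, and $u$ is constant.
\end{prop}

\begin{proof}
Since $\Ric\ge0$, Lemma \ref{key} shows that $\Delta_hu\ge0$ and
\[
|\nabla u|^2\le(2|S|+|a|)^2|\alpha|^2\le3(2|S|^2+a^2)|\alpha|^2\le3u\,\Delta_hu.
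\]
For $j\geq1$ let $\eta_j=\max\{0,1-\frac1j|\log f|\}$. This function is Lipschitz with compact support in $\Omega$, and $f|\nabla\eta_j|^2\le j^{-2}$ almost everywhere. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\int_\Omega\eta_j^2\,\Delta_hu\,d\mu&=-2\int_\Omega\eta_j\langle\nabla\eta_j,\nabla u\rangle\,d\mu\\
&\le2\Big(3\int_\Omega\eta_j^2\,\Delta_hu\,d\mu\Big)^{\frac12}\Big(\int_\Omega u|\nabla\eta_j|^2d\mu\Big)^{\frac12}.
\end{align*}
Hence
\[
\int_\Omega\eta_j^2\,\Delta_hu\,d\mu\le\frac{12}{j^2}\int_\Omega|\alpha|^2d\mu.
\]
As $j\to\infty$, the functions $\eta_j$ increase to $1$ and the right side tends to $0$. So $\Delta_hu\equiv0$, and every term in \eqref{lapu} vanishes. Since $\Ric\ge0$, the equation $\Ric(\alpha,\alpha)=0$ implies $\Ric(\alpha,\cdot)=0$. Finally, $du=0$ by \eqref{du}, and $\Omega$ is connected.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{general}}\label{sec5}

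\begin{proof}[Proof of Theorem \ref{general}]
Take $\alpha$ from Proposition \ref{form}. By Proposition \ref{vanish}, $f|\alpha|^2$ is a constant, which is positive because $\alpha\not\equiv0$. So $\alpha$ vanishes nowhere, is orthogonal to $\nabla f$, and lies in the kernel of $\Ric$.

Let $E$ be the plane field on $\Omega$ spanned by $\nabla f$ and $\alpha$, and let $P$ be the orthogonal projection onto $E$. Lemma \ref{ricci} and \eqref{soliton} give
\[
\Ric=\tfrac12(g-P),\qquad \nabla^2f=\tfrac12P.
\]
For any vector $Y$, the second equation and $S=0$ show that
\[
\nabla_Y\nabla f=\frac12PY\in E,\qquad \nabla_Y\alpha=-\frac{\langle\nabla f,Y\rangle\,\alpha+\langle\alpha,Y\rangle\,\nabla f}{2f}\in E.
\]
Thus $E$ is parallel. Consequently $\nabla\Ric=0$ on $\Omega$, and by continuity on $M$.

By the de Rham theorem, the universal cover of $M$ splits along the two eigenspaces of $\Ric$. One factor is a complete simply connected Ricci-flat surface, that is, $\mathbb R^2$. The other is an Einstein manifold $N^{n-2}$ with $\Ric=\frac12g$, which is compact by Myers' theorem. We saw in Section \ref{sec2} that the covering is finite.
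\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since the universal cover is finite, we may assume that $M$ is simply connected. Its deformation retract $M_-$ is then a closed simply connected three-manifold. The normal bundle of $M_-$ is therefore orientable, and Poincar\'e duality gives
\[
H^2(M_-;\mathbb Z)\cong H_1(M_-;\mathbb Z)=0.
\]
An oriented plane bundle with zero Euler class is trivial. Hence $\Sigma\cong M_-\times\mathbb S^1$ and $b_1(\Sigma)=1$. Theorem \ref{general} shows that $M=\mathbb R^2\times N^3$ with $N$ simply connected and $\Ric_N=\frac12g_N$. A three-dimensional Einstein manifold has constant sectional curvature, here $\frac14$, so $N=\mathbb S^3$.
\end{proof}

The same reasoning applies in higher dimensions under a condition on $b_2$.

\begin{coro}
A shrinker $(M^n,g,f)$ with $R=\frac{n-2}2$ and $b_2(\widetilde M)=0$ is a finite quotient of $\mathbb R^2\times N^{n-2}$, with $N$ compact Einstein.
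\end{coro}

\begin{proof}
Assume again that $M$ is simply connected. Then $H^2(M_-;\mathbb Z)$ is torsion free of rank $b_2(M)=0$. So $\Sigma\cong M_-\times\mathbb S^1$, and Theorem \ref{general} applies.
\end{proof}

\Rk For $R=\frac{n-2}2$, Theorem \ref{general} reduces Cao's conjecture to the vanishing of the Euler class of the normal bundle of the minimum set in $\widetilde M$. Our argument does not prove this vanishing when $b_2(\widetilde M)>0$. In particular, it does not by itself recover the four-dimensional theorem of \cite{CZ}.

\end{document}
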